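# Orbifold cohomology of moduli of hyperelliptic curves: the stable compactification and the ring structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute, for every $g\ge2$, the orbifold Poincaré polynomial of the stack $\overline{\mathcal H}_g$ of stable hyperelliptic curves. We also determine, for every $g\ge3$, the full multiplication table of the Chen–Ruan ring of the stack $\mathcal H_g$ of smooth hyperelliptic curves.

## 1. Introduction and results

Cohomology has rational coefficients. Throughout,
$$g\ge2,\qquad n=2g+2,\qquad c=\gcd(2,g+1).$$
Let $\overline{\mathcal H}_g$ be the closure of $\mathcal H_g$ in $\overline{\mathcal M}_g$, over $\mathbb C$, and let $\tau$ denote the hyperelliptic involution. A *sector* is a connected component $Y$ of the inertia stack. Its age is $a(Y)$, and $H^*_{CR}=\bigoplus_YH^{*-2a(Y)}(Y)$.

### Previous work

Pagani [P1] described the sectors of $\mathcal H_g$ and computed $H^*_{CR}(\mathcal H_g)$ as a graded vector space. He asked for the orbifold cohomology of $\overline{\mathcal H}_g$ and $[\overline{\mathcal M}_{0,n}/S_n]$, and for the ring structures of $H^*_{CR}(\mathcal H_g)$ and $H^*_{CR}(\overline{\mathcal H}_g)$.

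Genus 2, where $\overline{\mathcal H}_2=\overline{\mathcal M}_2$, was studied additively and multiplicatively by Spencer [S] and Pagani [P2]. Pagani and Tommasi [PT] treated $\mathcal M_3$ and the closures of its sectors. I know of no computation, for any $g\ge3$, of $H^*_{CR}(\overline{\mathcal H}_g)$ or of the product on $H^*_{CR}(\mathcal H_g)$.

Theorems A and B supply both. Section 4 treats $[\overline{\mathcal M}_{0,n}/S_n]$. The product on $H^*_{CR}(\overline{\mathcal H}_g)$ is not determined here.

### The compactification

For $\theta\in\mathbb Q/\mathbb Z$, let $N(\theta)$ be its order and $\{\theta\}\in[0,1)$ its representative. Put $\langle\theta\rangle=2\{\theta\}-1$. Let $\nu_m=2$ for odd $m$ and $\nu_m=1$ for even $m$, and set
$$\kappa_m(\theta)=\sum_{\eta\in\mathbb Q/\mathbb Z,\ \nu_m\eta=\theta}q^{\langle\eta\rangle}.$$

We work in $\mathbb Q(L)[q^{\mathbb Q}][[t]]$. Let $\psi_d$ be the substitution $(L,q^r,t)\mapsto(L^d,q^{dr},t^d)$. The notation $F(t^N)$ means that only $t$ is substituted. Define series $E_\phi,Z$ and elements $R_{m,\theta}$, for $\phi,\theta\in\mathbb Q/\mathbb Z$ and $m\ge3$, by

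$$E_\phi=1+q^{\langle\phi\rangle}\Big(t+q^{\langle2\phi\rangle}t^2+\sum_{m\ge3}\sum_\theta\kappa_m(\phi-\theta)R_{m,\theta}\,t^m\Big),\tag{1}$$

$$Z=\prod_{d\ge1}\psi_d(E_0)^{\frac1d\sum_{j\mid d}\mu(d/j)(L^j-1)},\tag{2}$$

$$R_{m,0}=\frac{q^2}{L(L-1)}[t^m]\,E_0\,(Z-L),\qquad R_{m,\theta}=\frac{q^{1-\langle\theta\rangle}}{L-1}[t^m]\,E_\theta\,\big(Z(t^{N(\theta)})-1\big)\quad(\theta\ne0).\tag{3}$$

This is an explicit recursion. The coefficient $[t^m]E_0$ cancels in the first formula of (3), so the right sides involve only coefficients of the $E_\phi$ of degree less than $m$. Also $R_{m,\theta}=0$ when $N(\theta)>m$.

Let $\bar E_\phi$ be $E_\phi$ truncated to degree $\le g$ in $t$. Define $\bar Z$ by (2) with $\bar E_0$ in place of $E_0$. Writing $R_\theta=R_{g+1,\theta}$ and $\kappa=\kappa_{g+1}$, put

$$\begin{aligned}V_{\rm comp}=[t^n]\Big(&\frac{2q^3}{L^3-L}\bar E_0^2\bar Z+\frac q{L-1}\sum_{2\le N(\theta)\le n}\bar E_\theta\bar E_{-\theta}\,\bar Z(t^{N(\theta)})\\&+\frac{(c-1)q}{L+1}\,\psi_2(\bar E_{1/2})\cdot\Big(\frac{\bar E_0^2\bar Z}{\psi_2\bar E_0}\Big)(t^2)\Big),\end{aligned}\tag{4}$$

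$$V_{\rm node}=\sum_{\theta,\theta'}\kappa(-\theta-\theta')R_\theta R_{\theta'}+\sum_\theta q^{\langle-c\theta\rangle}\psi_2(R_\theta)+c\sum_\theta\kappa(-\theta)R_\theta.\tag{5}$$

**Theorem A.** *Let $g\ge2$. Every sector $Y$ of $\overline{\mathcal H}_g$ has vanishing odd cohomology, and $H^{2i}(Y)$ has Hodge type $(i,i)$. Moreover*
$$\sum_Y\sum_i\dim H^{2i}(Y)\,L^i\,q^{2a(Y)}=q^{2g-1}\,(V_{\rm comp}+V_{\rm node}).$$
*Setting $L=q^2$ gives the orbifold Poincaré polynomial of $\overline{\mathcal H}_g$.*

The sum includes all sectors supported on the boundary.

### The ring

Write a hyperelliptic curve as $y^2=f(x,z)$ in $\mathbb P(1,1,g+1)$. Then $\mathcal H_g=[U/G]$, where $U$ is the space of squarefree binary forms of degree $n$ and $G=GL_2/\mu_{g+1}$ acts through $(x,z)$ [AV]. Let $\chi$ be the character $\det^{(g+1)/2}$ of $G$ if $g$ is odd, and the trivial character if $g$ is even. It takes a constant value $\chi_Y$ on each sector $Y$.

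The two *central* sectors, those of $1$ and $\tau$, have cohomology $\mathbb Q$ [KL, P1]. On any other sector $Y$, the automorphism acts on $\mathbb P^1$ as a rotation of some order $N=N_Y\ge2$. In suitable coordinates,
$$f=x^{\epsilon_0}z^{\epsilon_\infty}\prod_{i=1}^k(x^N-r_iz^N),\qquad\epsilon_0,\epsilon_\infty\in\{0,1\},\tag{6}$$
with distinct nonzero $r_i$.

Let $1_Y$ be the unit of $H^0(Y)$, and put
$$J_Y=\prod_{i<j}\frac{(r_i-r_j)^2}{r_ir_j},\qquad e_Y=\Big[\frac{d\log J_Y}{2\pi\sqrt{-1}}\Big]\in H^1(Y).$$
A sector with $N=2$ has *type A* if $k=g+1$ and *type B* if $k=g$. There are $c$ sectors of each type. For $k=1,2$, let $\Sigma_k(u)$ be the set of sectors with that value of $k$, with $\epsilon_0=\epsilon_\infty$, and with $\chi_Y=u$.

**Theorem B.** *Let $g\ge3$.*

1. *For a noncentral sector $Y$, the space $H^i(Y)$ is one-dimensional for $0\le i<k$ and zero otherwise, with one exception: when $N=2$ and $g$ is odd, it also vanishes for $i\equiv2,3\pmod4$. The class $e_Y$ spans $H^1(Y)$.*

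2. *Multiplication by $1_\tau$ is the involution induced by $(C,\alpha)\mapsto(C,\tau\alpha)$. If $N=2$ and $g$ is even, it acts on $H^i(Y)$ by $(-1)^{\lfloor i/2\rfloor}$. It exchanges all other sectors in pairs.*

3. *If $A,A'$ have type A and $B$ has type B, then*
$$1_A*1_{A'}=\frac2c\sum_{Y\in\Sigma_2(\chi_A\chi_{A'})}N_Y\,1_Y,\qquad 1_A*1_B=\frac1c\sum_{Y\in\Sigma_1(\chi_A\chi_B)}N_Y\,1_Y,$$
$$e_A*1_{A'}=-\frac{g(g+1)}c\sum_{Y\in\Sigma_2(\chi_A\chi_{A'})}e_Y.$$
*Up to the order of the factors, every other product $H^i(Y_1)*H^j(Y_2)$ with $Y_1,Y_2$ noncentral is zero.*

### Methods

Sums over trees for the ordinary cohomology of $\overline{\mathcal M}_{0,n}$ go back to Getzler [G] and Manin [M]. Purity and point counts are used in this setting in [G, KL]. To include automorphisms, we normalize the age so that it is unchanged when an automorphism cyclically permutes subtrees.

If $\alpha$ acts on a vector space $V$ with eigenvalues $e^{2\pi i\theta_j}$, call the $\theta_j$ its *angles* and put
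$$s(\alpha|V)=\sum_j\langle\theta_j\rangle=2\,\mathrm{age}(\alpha|V)-\dim V.$$

**Lemma 1.** *If $\alpha$ has finite order and cyclically permutes the summands of $V=V_1\oplus\dots\oplus V_r$, then $s(\alpha|V)=s(\alpha^r|V_1)$.*

*Proof.* The eigenvalues of $\alpha$ are all the $r$-th roots of the eigenvalues of $\alpha^r|V_1$. For $0\le\theta<1$ we have $\sum_{j=0}^{r-1}\big(2(\theta+j)/r-1\big)=2\theta-1$. ∎

## 2. Decomposing a stable hyperelliptic curve

In this section the ground field is algebraically closed of characteristic not 2. A *hyperelliptic involution* of a nodal curve $C$ is an involution $\tau$ with isolated fixed points such that $P=C/\tau$ has arithmetic genus 0. Isomorphisms are required to commute with $\tau$.

We use the standard description of $\overline{\mathcal H}_g$ as the stack of pairs $(C,\tau)$ with $C$ stable of genus $g$ [ACG, C]. This stack of pairs is smooth and proper over $\mathbb Z[1/2]$. Its tangent space $\mathrm{Def}(C)$ is the $\tau$-invariant part of the space of first-order deformations of $C$.

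For $m\ge3$, a *tail of weight $m$* is a stable pointed curve $X$ of genus $\lfloor(m-1)/2\rfloor$ with a hyperelliptic involution. The marking is one fixed point if $m$ is odd, and an ordered pair of exchanged points if $m$ is even. Let $\mathcal T_m$ be the stack of tails, and define $\mathrm{Def}(X)$ as above. Let $\ell_X$ be the tangent line at the first marked point. Then $\ell_X^{\otimes\nu_m}$ is the tangent line to $X/\tau$ at the image of that point.

Give a smooth point of $P$ weight 1 if it is the image of an unmarked smooth fixed point, and weight 2 if it is the image of a node. By Riemann–Hurwitz, the total weight is $n$ for a curve in $\overline{\mathcal H}_g$ and $m$ for a tail. Over a node of $P$ there is one node if an unmarked side has odd weight, and a pair of exchanged nodes otherwise.

Suppose a component of $P$ has $u$ points of weight 1 and $v$ other special points (nodes, points of weight 2, or the marking). Its preimage has log canonical degree $u+2v-4$. So stability means
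$$u+2v\ge5.\tag{7}$$
In particular, every unmarked side of a node of $P$ has weight at least 3.

For $C\in\overline{\mathcal H}_g$, orient each node of the tree $P$ towards its heavier side. This shows that exactly one of the following holds.

* There is a unique *central node*, whose two sides have weight $g+1$.
* There is a unique *central component*, all of whose attached subtrees have weight at most $g$.

A *decoration* of a binary form or polynomial $f$ assigns a tail $X_p\in\mathcal T_{m_p}$ to each root $p$ of multiplicity $m_p\ge3$. Given a group $H$ acting on the equations $y^2=f$, a morphism of decorated forms is an element $\gamma\in H$ carrying one equation to the other, together with isomorphisms $X_p\to X'_{\gamma p}$.

**Lemma 2.** *There are equivalences of groupoids, compatible with automorphisms of the ground field, as follows.*

1. *Curves with a central component correspond to decorated binary forms of degree $n$ with all multiplicities at most $g$, with $H=G$.*
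2. *Tails of weight $m$ correspond to decorated monic polynomials of degree $m$ with at least two distinct roots, with*
$$H=G_m:=\{(x,y)\mapsto(\lambda^{\nu_m}x+b,\ \lambda^{\nu_mm/2}y)\}.$$
3. *Curves with a central node correspond to objects of $[\mathcal T_{g+1}^2/S_2]\times B\mu_c$.*

*Proof.* Given a decorated $f$, let $\tilde C$ be the smooth projective model of $y^2=f$, which may be disconnected. Let $F_p$ be its fibre over a root $p$.

* If $m_p=2$, identify the two points of $F_p$.
* If $m_p\ge3$ is odd, attach $X_p$ at the single point of $F_p$.
* If $m_p\ge4$ is even, attach $(X_p\times F_p)/\tau$. Here $w\in F_p$ is glued to the class of $(x_1,w)$, where $x_1$ is the first marked point.

Conversely, start from the central component of $P$, or from the marked component with the marking placed at $\infty$. Give each of its points its own weight, or the weight of the subtree attached there. This defines the divisor of $f$.

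Let $C_p$ be the preimage of the subtree at $p$. For odd $m_p$, take $X_p=C_p$. For even $m_p$, take $X_p=(C_p\times F_p)/\tau$, with first marked point the class of $(w,w)$. This class is independent of $w\in F_p$.

These constructions are canonical and mutually inverse. A Möbius transformation matching two divisors has exactly two lifts to the double covers, and these are its lifts in $G$ matching the equations. In case 2 with $m$ even, the first marked point is the one where $y/x^{m/2}=1$. For either parity of $m$, the lifts preserving the marking are exactly those in $G_m$. Condition (7) is automatic in case 1, and in case 2 it says that $f$ has at least two distinct roots.

For case 3, glue two tails along their marked points, in order. If $g$ is even, isomorphisms of glued curves are isomorphisms of unordered pairs of tails. If $g$ is odd, there are two gluing nodes, which $\tau$ exchanges. Every isomorphism is then uniquely the composite of an element of $\{1,\tau\}$ with an isomorphism preserving the order of these nodes. ∎

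**Lemma 3.** *In cases 1 and 2, in the Grothendieck group of representations of the automorphism group,*
$$\mathrm{Def}=\bigoplus_{f(p)=0}\big(T_p\mathbb P^1\oplus\mathcal N_p\oplus\mathrm{Def}(X_p)\big)-\mathfrak h.\tag{8}$$
*Here $\mathfrak h$ is spanned by $\partial_x,x\partial_x,x^2\partial_x$ in case 1 and by $\partial_x,x\partial_x$ in case 2. The term $\mathrm{Def}(X_p)$ is omitted for $m_p\le2$, and*
$$\mathcal N_p=\begin{cases}0&m_p=1,\\(T_p\mathbb P^1)^{\otimes2}&m_p=2,\\T_w\tilde C\otimes\ell_{X_p}&m_p\ge3\text{ odd},\ F_p=\{w\},\\T_p\mathbb P^1\otimes\ell_{X_p}&m_p\ge4\text{ even}.\end{cases}$$
*In case 3, $\mathrm{Def}(C)=\mathrm{Def}(X_1)\oplus\mathrm{Def}(X_2)\oplus(\ell_{X_1}\otimes\ell_{X_2})$, and $\mu_c$ acts trivially.*

*Proof.* The first-order deformation space of a stable curve has a filtration with two pieces. One is the deformation space of the pointed normalization. The other is the sum, over the nodes, of the tensor products of the two tangent lines.

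Take $\tau$-invariants. The nodes joining $\tilde C$ to itself or to a tail contribute the lines $\mathcal N_p$, and the tails contribute $\mathrm{Def}(X_p)$. Invariant vector fields on $\tilde C$ vanishing at its special points are the vector fields on $\mathbb P^1$ vanishing on the set $S$ of roots of $f$, with $\infty$ added to $S$ in case 2. So $\tilde C$ contributes
$$H^1(\mathbb P^1,T(-S))=\Big(\bigoplus_{f(p)=0}T_p\mathbb P^1\Big)\Big/\mathfrak h.$$
Case 3 follows from the same filtration. ∎

## 3. Proof of Theorem A

### 3.1. Weighted counts

Choose $M$ divisible by $2\cdot n!$ and by the orders of all automorphism groups of geometric points of $\overline{\mathcal H}_g$ and of $\mathcal T_m$ for $m\le g+1$. Let $\mathcal O=\mathbb Z[1/M,e^{2\pi i/M}]$.

Let $\mathbb F$ be any finite field with a homomorphism $\mathcal O\to\mathbb F$, and put $L=|\mathbb F|$. Angles of automorphisms are defined through this homomorphism, and Frobenius preserves them.

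We use a standard consequence of Galois descent. For a Deligne–Mumford stack over $\mathbb F$, each Frobenius-fixed isomorphism class of geometric objects contributes exactly 1 to the sum $\sum1/|\mathrm{Aut}_{\mathbb F}|$ over isomorphism classes of $\mathbb F$-objects. So we may count in either way.

We count pairs $(C,\alpha)$, with $C$ a curve or tail and $\alpha\in\mathrm{Aut}(C)$, giving each the weight $q^{s(\alpha|\mathrm{Def}(C))}$. The groups $H$ of Lemma 2 are connected. By Lang's theorem, the count in cases 1 and 2 is therefore
$$\frac1{|H(\mathbb F)|}\sum_{\gamma\in H(\mathbb F)}\ \sum_{f\text{ over }\mathbb F,\ \gamma f=f}w(\gamma,f).\tag{9}$$
Here $w(\gamma,f)$ is the weighted count of decorations of $f$ equipped with isomorphisms $X_p\to X_{\gamma p}$. We write $\sigma$ for the Möbius transformation induced by $\gamma$.

An automorphism of a tail has *rotation $\theta$* if $\sigma$ has the form $x\mapsto e^{2\pi i\theta}x+b$. Its angle on $\ell_X^{\otimes\nu_m}$ is then $-\theta$. We prove the following by induction on $m\le g+1$.

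**Claim.** *The weighted count of tails of weight $m$ with an automorphism of rotation $\theta$ is $\nu_mR_{m,\theta}$.*

### 3.2. Local factors

Fix $(\gamma,f)$, and assume the Claim, over all fields $\mathbb F$ as above, for the multiplicities occurring in $f$.

Consider a $\sigma$-orbit of roots, of length $r$ and multiplicity $m$. Let $p$ be a point of the orbit, and let $\phi$ be the angle of $\sigma^r$ on $T_p\mathbb P^1$. By Lemma 1, the orbit's contribution to $s$ in (8) is computed from $\alpha^r$ on the summand at $p$. Its weight is therefore $q^{\langle\phi\rangle}$ for $m=1$, and $q^{\langle\phi\rangle+\langle2\phi\rangle}$ for $m=2$.

Let $m\ge3$. The tails along the orbit and the isomorphisms between them are classified by the pair $(X_p,\beta)$, where $\beta$ is the composite around the orbit. The isomorphism class of this pair does not depend on $p$, so the classification commutes with Frobenius.

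If $\beta$ has rotation $\theta$, the angle $\eta$ of $\alpha^r$ on $\mathcal N_p$ satisfies
$$\nu_m\eta=\phi-\theta.$$
For odd $m$ this equation has two solutions. Replacing $\beta$ by $\tau\beta$ exchanges them, while preserving $\theta$ and $s(\beta|\mathrm{Def}(X_p))$. So each solution accounts for half of the count $2R_{m,\theta}$. For either parity, a Frobenius-stable orbit thus contributes
$$q^{\langle\phi\rangle}\sum_\theta\kappa_m(\phi-\theta)R_{m,\theta}=[t^m]E_\phi.$$

If $d$ orbits are cyclically permuted by Frobenius, we count the data on one of them over the degree $d$ extension of $\mathbb F$, and multiply $s$ by $d$. This applies $\psi_d$.

It follows that $w(\gamma,f)$ depends only on $\sigma$ and the divisor of $f$. Summing over all $\sigma$-invariant divisors, with $t$ recording the degree, gives the Euler product
$$q^{-s(\sigma|\mathfrak h)}\prod_v\psi_{\deg v}\big(E_{\phi_v}(t^{r_v})\big).\tag{10}$$
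Here $v$ runs over the closed points of $\mathbb P^1/\sigma$ in case 1, and of $\mathbb A^1/\sigma$ in case 2. A bound on the multiplicities truncates each $E_\phi$. The exponent in (2) is the number of closed points of degree $d$ on $\mathbb G_m$, so $Z$ is the Euler product of $E_0$ over $\mathbb G_m$.

### 3.3. Proof of the Claim

A polynomial of degree $m$ with at least two distinct roots has all multiplicities less than $m$. So §3.2 applies by induction, and no hypothesis is needed when $m=3$.

We have $|G_m(\mathbb F)|=L(L-1)$. Every $\sigma$ that occurs has order dividing $m!$, and has $\nu_m$ lifts to $G_m(\mathbb F)$.

If $\theta=0$, then $\sigma=1$, and (10) is $q^2E_0Z$. We must remove the terms supported at a single point, which contribute $q^2L\,[t^m]E_0$. By (9), the count is $\nu_mR_{m,0}$.

If $\theta\ne0$, there are $L$ choices of $\sigma$, all conjugate to $x\mapsto e^{2\pi i\theta}x$. The origin has angle $\theta$. All other orbits have length $N(\theta)$ and angle 0, and they are parametrized by $\mathbb G_m$. So (10) is
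$$q^{1-\langle\theta\rangle}E_\theta\,Z(t^{N(\theta)}).$$
Removing the divisors supported at the origin replaces $Z$ by $Z-1$. By (9), the count is $\nu_mR_{m,\theta}$. This proves the Claim.

### 3.4. Curves with a central component

Each divisor comes from $L-1$ forms, and $|G(\mathbb F)|=(L-1)|PGL_2(\mathbb F)|$. So (9) becomes a sum over conjugacy classes of $\sigma\in PGL_2(\mathbb F)$ and $\sigma$-invariant divisors. Each term is divided by the order of the centralizer of $\sigma$, and multiplied by the number of $\mathbb F$-rational lifts of $\sigma$ fixing $f$.

If a matrix $\tilde\sigma\in GL_2(\mathbb F)$ represents $\sigma$ and $f\circ\tilde\sigma=\lambda f$, this number of lifts is 2 when $\lambda$ is a square and 0 otherwise.

Since $f$ has at least three distinct roots, the order of $\sigma$ divides $n!$. Thus $\sigma$ is semisimple, and its multiplier $\zeta$ is a square in $\mathbb F$. If its fixed points are not rational, then $\zeta=\zeta^L=\zeta^{-1}$. This leaves three cases.

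**The identity.** The centralizer has order $L^3-L$, and there are two lifts. The product (10) is $q^3\bar E_0^2\bar Z$. This gives the first term of (4).

**Split rotations by $\theta\ne0$.** Here $\lambda$ is a power of $\zeta$, so there are two lifts. Since $\langle\theta\rangle+\langle-\theta\rangle=0$, the product (10) is
$$q\,\bar E_\theta\bar E_{-\theta}\,\bar Z(t^{N(\theta)}).$$
The conjugacy classes are indexed by the sets $\{\theta,-\theta\}$. The centralizer has order $L-1$, or $2(L-1)$ when $\theta=1/2$. This gives the second term of (4).

**The nonsplit involution.** The centralizer has order $2(L+1)$. The matrix $\tilde\sigma$ has eigenvalues $\pm\sqrt u$ with $u$ a nonsquare, so $\lambda=\pm u^{g+1}$. As $-1$ is a square, there are $2(c-1)$ lifts.

The fixed points form one closed point of degree 2, with angle $1/2$. The other orbits are parametrized by $\mathbb P^1$ minus a closed point of degree 2. So (10) is
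$$q\,\psi_2(\bar E_{1/2})\cdot\big(\bar E_0^2\bar Z/\psi_2\bar E_0\big)(t^2).$$
This gives the third term of (4).

The total is $V_{\rm comp}$.

### 3.5. Curves with a central node

Put $\nu=\nu_{g+1}=2/c$. By the Claim, pairs $(X,\beta)$ of weight $g+1$ with angle $\eta$ on $\ell_X$ have weighted count $R_{-\nu\eta}$. For $\nu=2$ this again uses $\beta\mapsto\tau\beta$.

In $[\mathcal T_{g+1}^2/S_2]$, objects with an automorphism preserving both tails are classified by unordered pairs of such $(X,\beta)$. The Frobenius-fixed unordered pairs contribute
$$\frac12\sum_{\eta,\eta'}q^{\langle\eta+\eta'\rangle}R_{-\nu\eta}R_{-\nu\eta'}+\frac12\sum_\eta q^{\langle2\eta\rangle}\psi_2(R_{-\nu\eta}).$$

Objects with an automorphism $\alpha$ exchanging the tails are classified by $(X_1,\beta)$, where $\beta=\alpha^2|X_1$. By Lemma 1, the space $\mathrm{Def}(X_1)\oplus\mathrm{Def}(X_2)$ contributes $s(\beta|\mathrm{Def}(X_1))$. The eigenvalue of $\alpha$ on $\ell_{X_1}\otimes\ell_{X_2}$ equals that of $\beta$ on $\ell_{X_1}$. These objects therefore contribute
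$$\sum_\eta q^{\langle\eta\rangle}R_{-\nu\eta}.$$

The factor $B\mu_c$ multiplies the total by $c$. Grouping terms by $\theta=-\nu\eta$ gives $V_{\rm node}$.

### 3.6. From counts to cohomology

Let $I_a$ be the coarse space, over $\mathcal O$, of the age $a$ part of the inertia stack of $\overline{\mathcal H}_g$. Since $s=2a-(2g-1)$, we have proved
$$\sum_a|I_a(\mathbb F)|\,q^{2a}=q^{2g-1}(V_{\rm comp}+V_{\rm node})$$
for every finite field $\mathbb F$ over $\mathcal O$. The coefficient of $q^{2a}$ on the right is a rational function of $L$ taking integer values at infinitely many integers. It is therefore a polynomial $p_a(L)$.

Katz's theorem [K] states that if a spreading out of a complex variety has $p(|\mathbb F|)$ points over every finite field $\mathbb F$ over its base, for a fixed polynomial $p$, then its Hodge–Deligne polynomial is $p(uv)$. So $I_a(\mathbb C)$ has Hodge–Deligne polynomial $p_a(uv)$.

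The variety $I_a(\mathbb C)$ is projective with finite quotient singularities, so its $H^j$ is pure of weight $j$. There is thus no cancellation in the Hodge–Deligne polynomial. Only types $(i,i)$ occur, and $p_a(L)=\sum_i\dim H^{2i}(I_a)L^i$. This proves Theorem A. ∎

## 4. Examples and the genus zero version

Set $L=q^2$ and write $[r]=q^r+q^{-r}$. The recursion begins with
$$R_{3,0}=[1],\qquad R_{3,1/2}=1,\qquad R_{3,\pm1/3}=q^{\pm1/3},$$
$$R_{4,0}=4+[\tfrac12]+2[1]+[2],\qquad R_{4,1/2}=[1],\qquad R_{4,\pm1/3}=1,\qquad R_{4,\pm1/4}=q^{\pm1/2}.$$

For $g=2$ we obtain
$$V_{\rm comp}=2q^3+q^2+5q+6+2q^{-1}+2\big([\tfrac15]+[\tfrac13]+[\tfrac12]+[\tfrac35]\big),$$
$$V_{\rm node}=3q^2+10q+15+13q^{-1}+4q^{-2}+2q^{-3}+7[\tfrac12]+2[\tfrac32].$$
The total dimension is 97.

For $g=3$ the total dimension is 906, and the orbifold Poincaré polynomial is $q^5$ times
$$\begin{aligned}&118+128[1]+48[2]+24[3]+4[4]+2[5]+44[\tfrac12]+28[\tfrac32]+8[\tfrac52]+2[\tfrac72]\\&+18[\tfrac13]+4[\tfrac23]+4[\tfrac43]+4[\tfrac53]+2[\tfrac73]+8[\tfrac14]+6[\tfrac34]+4[\tfrac54]+2[\tfrac74]\\&+8[\tfrac15]+6[\tfrac25]+6[\tfrac35]+6[\tfrac45]+2[\tfrac65]+4[\tfrac75]+2[\tfrac95]+2[\tfrac{12}5]\\&+2\big([\tfrac16]+[\tfrac56]+[\tfrac17]+[\tfrac37]+[\tfrac57]+[\tfrac1{10}]+[\tfrac3{10}]+[\tfrac7{10}]+[\tfrac9{10}]\big).\end{aligned}$$

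In both cases $V_{\rm comp}+V_{\rm node}$ is invariant under $q\mapsto q^{-1}$, although neither summand is. Orbifold Poincaré duality requires this symmetry. The proof does not use it, so it is an independent check.

**Theorem A′.** *Let $n\ge3$ be arbitrary. Modify (1)–(5) as follows.*

* *Put $\nu_m=1$ for all $m$, and put $c=2$.*
* *Delete the term $q^{\langle2\phi\rangle}t^2$ from (1), and let $m\ge2$ in (1) and (3).*
* *Truncate $E_\phi$ to degrees less than $n/2$.*
* *In (5), use $n/2$ in place of $g+1$. Put $V_{\rm node}=0$ if $n$ is odd.*

*Then Theorem A holds for $[\overline{\mathcal M}_{0,n}/S_n]$, with right side $\frac12q^{n-3}(V_{\rm comp}+V_{\rm node})$.*

*Proof.* Use the tails $[\overline{\mathcal M}_{0,m+1}/S_m]$ for $m\ge2$. Lemma 2 holds with divisors in place of forms, with $H=PGL_2$ or the affine group, and with no factor $B\mu_c$. Lemma 3 holds with $\mathcal N_p=T_p\mathbb P^1\otimes\ell_{X_p}$ for all $m_p\ge2$.

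Sections 3.2 and 3.3 then apply with $\nu_m=1$. In §3.4 each $\sigma$, including the nonsplit involution, is counted once instead of twice. In §3.5 the final multiplication by $c=2$ is omitted. Section 3.6 applies with dimension $n-3$. ∎

## 5. Proof of Theorem B

### 5.1. Sectors and ages

The following description of the sectors is due to Pagani [P1]. We rederive it in the form we need.

The sectors of $[U/G]$ are the nonempty quotients $[U^\gamma/Z_G(\gamma)]$, indexed by conjugacy classes of elements $\gamma$ of finite order. In the chart $z=1$, a noncentral $\gamma$ is conjugate to $(x,y)\mapsto(\zeta x,\xi y)$, with $\zeta=e^{2\pi i\theta}\ne1$. The Weyl group acts by
$$(\zeta,\xi)\mapsto(\zeta^{-1},\xi\zeta^{-g-1}).$$
The fixed forms are the multiples of the forms (6), with $N=N(\theta)$ and $\xi^2=\zeta^{\epsilon_0}$.

The centralizer is the diagonal torus, except when $N=2$ and $g$ is odd, where it is the normalizer of that torus. The coarse space of the sector is accordingly $M_{0,k+2}/S_k$ or $M_{0,k+2}/(S_k\times S_2)$.

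Multiplication by $\tau$ changes the sign of $\xi$. It preserves a sector only when $N=2$ and $g$ is even. In that case it acts on $M_{0,k+2}/S_k$ by exchanging $0$ and $\infty$. For odd $g$ we have $\chi(\tau)=-1$, so $\chi$ distinguishes the two sectors of type A, and likewise those of type B.

Since $M_{0,k+2}$ is the complement of a hyperplane arrangement, its cohomology is generated by logarithmic one-forms. Hence
$$H^i(Y)\text{ is pure of weight }2i\text{ for every sector }Y\text{ of }\mathcal H_g.\tag{11}$$
The Betti numbers can therefore be read from the point count, which equals $\sum_i(-1)^i\dim H^i(Y)L^{k-1-i}$.

Reduced divisors on $\mathbb P^1$ have generating function $(1+t)(1-Lt^2)/(1-Lt)$. Remove a rational pair of points and divide by $L-1$, or remove a conjugate pair and divide by $L+1$. Up to constant terms, this gives
$$\frac t{(1-Lt)(1+t)}\qquad\text{and}\qquad\frac{t(1-t)}{(1-Lt)(1+t^2)}.$$
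The coefficient of $t^k$ in the first series counts $M_{0,k+2}/S_k$. The average of the two series is
$$\frac{t(1-t)}{(1-Lt)(1-t^4)},$$
and it counts $M_{0,k+2}/(S_k\times S_2)$. This gives the dimensions in part 1 and the signs in part 2.

For $k\ge2$, the function $J_Y$ is a nonconstant unit on $Y$, so $e_Y\ne0$. The description of multiplication by $1_\tau$ follows from (13) below, since $\tau$ acts trivially on tangent spaces. This proves parts 1 and 2.

By (8) and Lemma 1, a noncentral sector has $s=1-k+(\epsilon_0-\epsilon_\infty)\langle\theta\rangle$. Thus
$$2a(Y)=2g-\delta(Y),\qquad\delta(Y):=k-(\epsilon_0-\epsilon_\infty)\langle\theta\rangle>0.\tag{12}$$

*Remark.* These formulas correct some expressions printed in the arXiv version of [P1]. The shifts in its main theorem are $a(Y)$ for $N=2$ and $2a(Y)+2(k-1)$ for $N>2$, rather than $2a(Y)$. Its Poincaré polynomial for $M_{0,k+2}/(S_k\times S_2)$ should be replaced by the one given by part 1.

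### 5.2. Only additive ages contribute

The double inertia stack parametrizes triples $(C,\alpha,\beta)$. Let $p_1,p_2,\pi$ send such a triple to $(C,\alpha)$, $(C,\beta)$, $(C,\alpha\beta)$ respectively. The Chen–Ruan product [CR, AGV] is
$$u*v=\pi_*\big(p_1^*u\cup p_2^*v\cup c_{\rm top}(\mathrm{Ob})\big),\tag{13}$$
where $\mathrm{Ob}$ is the obstruction bundle. The map $\pi$ is representable, finite and unramified. On a component $W$ mapping to the sectors $Y_1,Y_2,Y$,
$$d:=a(Y_1)+a(Y_2)-a(Y)=\operatorname{rk}\mathrm{Ob}+(\dim Y-\dim W).$$

The contribution of $W$ is a morphism of mixed Hodge structures
$$H^i(Y_1)\otimes H^j(Y_2)\to H^{i+j+2d}(Y)(d).$$
By (11), the source has weight $2(i+j)$ and the target has weight $2(i+j)+2d$. So the contribution vanishes unless $d=0$.

When $d=0$, the obstruction bundle is zero and $W\to Y$ is finite étale. The contribution is then the trace of $p_1^*u\cup p_2^*v$.

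Let $Y_1,Y_2$ be noncentral, and suppose $d=0$. Their ages are positive, so $Y$ is noncentral too. By (12),
$$\delta(Y)=\delta(Y_1)+\delta(Y_2)-(n-2).\tag{14}$$

**We claim that $N_{Y_1}=N_{Y_2}=2$.** A sector with $N=2$ has $\delta\in\{g,g+1\}$. A sector with $N\ge3$ has $\delta\le n/3$. This is clear if $\epsilon_0=\epsilon_\infty$, and otherwise
$$\delta\le\frac{n-1}N+1-\frac2N\le\frac n3.$$
Suppose some $N_{Y_i}\ge3$.

* If $n\ge12$, then (14) gives $\delta(Y)\le2-n/6\le0$, contradicting (12).
* If $n=8$, every sector with $N\ge3$ has $\delta\le2$. So $\delta(Y)\le4+2-6=0$, again a contradiction.
* If $n=10$, a sector with $N\ge3$ has $\delta\le2$ or $\delta\in\{8/3,10/3\}$. The only positive value in (14) is then $5+10/3-8=1/3$. But $\delta<1$ occurs only for $N=9$, where the possible values are $2/9$, $4/9$ and $8/9$.

This proves the claim.

The images $\bar\alpha,\bar\beta\in PGL_2$ are therefore distinct involutions. They exchange the two fixed points of $\bar\alpha\bar\beta$, so $Y$ has $\epsilon_0=\epsilon_\infty$. Equation (14) becomes $k=k_1+k_2-2g$. Hence either both factors have type A and $k=2$, or their types are A and B and $k=1$.

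Since $H^i(Y)=0$ for $i\ge k$, only the three products listed in part 3 can be nonzero.

### 5.3. The structure constants

Fix $Y$ with $\epsilon_0=\epsilon_\infty=\epsilon$ and $k\in\{1,2\}$. At a general point $(C,\gamma)$ of $Y$, we have $\bar\gamma(x)=\zeta x$ and
$$f=x^\epsilon(x^{2N}+ux^N+1)\quad(k=2),\qquad f=x^\epsilon(x^N-1)\quad(k=1).$$
The involutions that exchange $0$ and $\infty$ and preserve the roots are
$$\bar\alpha(x)=\omega/x,\qquad\omega^N=1.$$
For each of them, $\bar\beta=\bar\alpha^{-1}\bar\gamma$ is the involution $x\mapsto\omega/(\zeta x)$.

If $k=2$, the fixed points of these involutions satisfy $x^N=\pm1$. They are not roots of $f$, since $u\ne\pm2$. So all $N$ choices have types (A, A).

If $k=1$, then $N$ is even, and $\bar\alpha$ has type B exactly when $\omega^{N/2}=1$. As $\zeta^{N/2}=-1$, exactly $N/2$ choices have types (A, B).

In both cases there are $kN/2$ choices of $\bar\alpha$, each with two lifts. For even $g$, both lifts lie in $Y_1$, and $\beta$ lies in $Y_2$. For odd $g$, exactly one lift lies in $Y_1$, and then $\beta$ lies in $Y_2$ exactly when $\chi_Y=\chi_{Y_1}\chi_{Y_2}$.

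So the étale cover of $Y$ formed by all components over $(Y_1,Y_2,Y)$ has degree $kN/c$ when $\chi_Y=\chi_{Y_1}\chi_{Y_2}$, and is empty otherwise. This proves the formulas for $1_A*1_{A'}$ and $1_A*1_B$.

It remains to compute $e_A*1_{A'}$, so let $k=2$. The function $J_Y=u^2-4$ identifies the coarse space of $Y$ with $\mathbb C^*$. The norm of $p_1^*J_A$ along our cover is a unit on $Y$, hence a constant times $J_Y^h$ for some integer $h$. The trace of $p_1^*e_A$ is therefore $h\,e_Y$.

To find $h$, let $u\to\infty$. Exactly $N+\epsilon=g+1$ roots of $f$ tend to $0$ or equal $0$. They represent the $\bar\alpha$-orbits of roots, and their pairwise distances are comparable to $|u|^{-1/N}$. The coordinate on $\mathbb P^1/\bar\alpha$ used to define $J_A$ is
$$r=\Big(\frac{x-\sqrt\omega}{x+\sqrt\omega}\Big)^2.$$
It is unramified at $x=0$ and takes the value 1 there. So on every sheet of the cover,
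$$|J_A|\asymp|u|^{-g(g+1)/N}.$$
There are $2N/c$ sheets, and $|J_Y|\asymp|u|^2$. Hence $h=-g(g+1)/c$. This completes the proof of Theorem B. ∎
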